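# On closing a cylindrical sector into an intact tube: uniqueness and stability without the assumption of symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

The opening angle method estimates the residual stress in an artery by closing a stress-free sector into a circular tube. Existence and uniqueness of this tube are known among circular deformations, and its stability has been studied numerically. Here the tube is compared with all plane, incompressible, non-everted deformations without interpenetration, whatever their amplitude and including those with creases. We show that it is the unique global minimizer of the potential energy, up to rigid motions, under an explicit condition on the stretches at the inner face. For a Mooney–Rivlin solid the condition is that the radial stretch there is at most $\sqrt2$ times the hoop stretch. It is the same for every thickness, opening angle, axial stretch and non-negative internal pressure. Similar conditions are obtained for the Gent and Fung models and for layered, fibre-reinforced walls. The proof rests on a classical inequality for inner parallel curves. It also shows that no localized crease can lower the energy of a half-space compressed in plane strain by less than 15.9%. The results are illustrated with published data for arteries.

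## 1. Introduction

An unloaded ring of artery springs open when it is cut radially, which shows that it carries residual stress (Chuong and Fung, 1986). The *opening angle method* estimates this stress by treating the opened ring as a stress-free circular sector and computing the deformation that closes it (Delfino et al., 1997; Holzapfel et al., 2000). The estimate presupposes that the closed sector does take the form of a circular tube.

Destrade et al. (2010) proved that exactly one circular solution exists when the strain energy is convex in a suitable variable and the sector is not too thick. They also computed the onset of prismatic wrinkles in Mooney–Rivlin tubes. Sigaeva et al. (2018) removed the restriction on the thickness for strongly elliptic materials, and Destrade et al. (2017) computed the wrinkling of coated sectors. In this body of work, uniqueness is established only among circular deformations, and stability is assessed numerically.

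Incremental stability does not settle the matter, because a compressed free surface creases before it wrinkles. For a neo-Hookean half-space in plane strain, wrinkles appear at a stretch of 0.544 (Biot, 1963), whereas creases appear near 0.65 (Hong et al., 2009; Hohlfeld and Mahadevan, 2011). Lonati and Riccobelli (2026) and Chen and Yang (2026) have recently constructed, by numerical optimization, creased fields that lower the energy at stretches of 0.640 and 0.642, respectively. Trial fields can demonstrate instability, but they cannot show that a compressed state is stable.

The closest results in that direction are those of Sivaloganathan and Spector (2010a,b). They established the global minimality of symmetric deformations for initially unstressed annuli with prescribed boundary displacements, and for bars in tension. We borrow from them the use of averages over material circles and of the isoperimetric inequality. That inequality bounds the hoop stretch from below, which is what is needed in tension. The inner part of a closed sector is in hoop compression and has a free face, so a lower bound on the *radial* stretch is needed there. We obtain one from the inequality of Sz.-Nagy (1959) for inner parallel curves, familiar from the method of interior parallels for membranes (Makai, 1959; Payne and Weinberger, 1961). To our knowledge, the result is the first explicit condition for the closed sector to be a global energy minimizer.

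Section 2 recalls the circular solution and introduces the deformations that compete with it. Section 3 proves global minimality and uniqueness, first under a pointwise condition on the stress (Theorem 1) and then under a single condition at the inner face (Theorem 2). Section 4 draws the consequences for wrinkles and creases. The numbers in the examples come from direct substitution into the formulas.

## 2. Problem formulation

### 2.1 Geometry of the deformation

The stress-free sector has radii $A<B$ and opening angle $\alpha\in(0,2\pi)$, and we put $k=2\pi/(2\pi-\alpha)>1$. The material is incompressible and the axial stretch $\lambda_z>0$ is prescribed. In cylindrical coordinates, the deformation that closes the sector into a circular tube $a\le r\le b$ is

$$
r^2=a^2+\frac{R^2-A^2}{k\lambda_z},\qquad \theta=k\Theta,\qquad z=\lambda_z Z. \tag{1}
$$

The radial and hoop stretches are $\lambda_1=R/(k\lambda_z r)$ and $\lambda_2=kr/R$. We work with their ratio $\zeta=\lambda_1/\lambda_2$. If $\zeta_a=A^2/(k^2\lambda_z a^2)$ denotes its value at the inner face, then

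$$
\zeta=\frac1k+\Big(\zeta_a-\frac1k\Big)\frac{a^2}{r^2}
=\frac{R^2}{k(R^2-A^2)+A^2/\zeta_a}. \tag{2}
$$

The variable $x$ of Destrade et al. (2010) is $1/(k\zeta)$.

### 2.2 Stress components and equilibrium

Consider any plane isochoric deformation combined with the axial stretch $\lambda_z$. Let $\bar{\mathbf F}$ be the in-plane part of its gradient and put $j=\lambda_z|\bar{\mathbf F}|^2\ge2$. The principal invariants are

$$
I_1=j/\lambda_z+\lambda_z^2,\qquad I_2=\lambda_z j+\lambda_z^{-2}.
$$

The strain energy of a homogeneous isotropic solid therefore reduces to a function $W=w(j)$. For the deformation (1) we have $j=\zeta+\zeta^{-1}$, and we define

$$
\mu=2w'(\zeta+\zeta^{-1}),\qquad G_1=\zeta\mu,\qquad G_2=\zeta^{-1}\mu. \tag{3}
$$

Then $\sigma_{rr}-\sigma_{\theta\theta}=G_1-G_2$. The inner face carries a pressure $P\ge0$ and the outer face is free. In terms of $\Pi=-\sigma_{rr}$, equilibrium requires

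$$
r\,\Pi'=G_1-G_2,\qquad \Pi(a)=P,\qquad \Pi(b)=0. \tag{4}
$$

Since $\mathrm dr/r=k\zeta\,\mathrm dR/R$, the value of $\zeta_a$ is determined by

$$
P=k\int_A^B(1-\zeta^2)\,\mu\,\frac{\mathrm dR}{R}. \tag{5}
$$

### 2.3 Convexity of the strain-energy function

We assume that *$w$ is convex and continuously differentiable* on an interval $[2,j_m)$, with $w'(2)>0$. If $j_m$ is finite, we set $w=+\infty$ for $j\ge j_m$. This is stronger than the convexity in $x$ assumed by Destrade et al. (2010), but it holds for all three models that they consider. These are the Mooney–Rivlin, Gent and Fung energies,

$$
\frac{C_1}{2}(I_1-3)+\frac{C_2}{2}(I_2-3),\qquad
-\frac{\mu_GJ_m}{2}\ln\Big(1-\frac{I_1-3}{J_m}\Big),\qquad
\frac{\mu_F}{2c}\big[\mathrm e^{c(I_1-3)}-1\big],
$$

with $C_2\ge0$ and the other constants positive. For the first, $\mu=C_1/\lambda_z+C_2\lambda_z$ is constant.

We write $\mu_0=2w'(2)$, and $\mu_a$ for the value of $\mu$ at the inner face. By convexity, $\mu$ is non-increasing in $\zeta$ for $\zeta<1$ and non-decreasing for $\zeta>1$, with least value $\mu_0$. Hence $(\zeta-\zeta^{-1})\mu$ increases strictly with $\zeta$, and $(1-\zeta^2)\mu$ decreases strictly.

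It follows from (2) that the right-hand side of (5) decreases strictly with $\zeta_a$. There is thus at most one circular solution for each $P$, and $\zeta_a$ decreases as $P$ increases. If $j_m=\infty$, the right-hand side of (5) is positive at $\zeta_a=1$. It tends to $-\infty$ as $\zeta_a\to\infty$, because $(R^2-A^2)^{-2}$ is not integrable at $R=A$. The unloaded circular solution then exists for every thickness, as found by Sigaeva et al. (2018). From now on we suppose that a circular solution is given.

### 2.4 Non-symmetric deformations

Let $\Omega=\{a<r<b\}$ be the open cross-section of the circular tube. Any other plane deformation of the closed sector, with the same axial stretch, consists of (1) followed by a map $\mathbf y:\Omega\to\mathbb R^2$. We call $\mathbf y$ *admissible* if

- (a) $\mathbf y\in H^1(\Omega;\mathbb R^2)$ and $\det\nabla\mathbf y=1$ almost everywhere;
- (b) $\mathbf y$ is continuous and one-to-one in $\Omega$;
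- (c) for each $s\in(a,b)$, the layer $\Omega_s=\{a<r<s\}$ is mapped into the interior $D_s$ of the Jordan curve $\Gamma_s=\mathbf y(\{r=s\})$.

By (b), the two parts of the wall separated by the circle $r=s$ go to opposite sides of $\Gamma_s$. Condition (c) therefore says only that the tube has not been turned inside out. Since $\Omega$ is open, the faces may touch themselves, as they do in a crease. No symmetry or smallness is assumed.

The area of the lumen is $V(\mathbf y)=\big|\bigcap_s D_s\big|$, where $|\cdot|$ denotes area when applied to a set. The potential energy per unit deformed length is

$$
\mathcal E(\mathbf y)=\int_\Omega W\,\mathrm d\mathbf x-P\,V(\mathbf y). \tag{6}
$$

The circular tube corresponds to $\mathbf y=\mathbf{id}$, with $V=\pi a^2$.

The additional stretches of the radial and circumferential material lines are

$$
p=|\partial_r\mathbf y|,\qquad q=r^{-1}|\partial_\theta\mathbf y|.
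$$

By (a), $|\nabla\mathbf y|^2=p^2+q^2\ge2$, with equality exactly where $\nabla\mathbf y$ is a rotation. The total deformation has $j=\zeta p^2+\zeta^{-1}q^2$. If $W^\circ$ is the energy density of the circular tube, the convexity of $w$ gives

$$
W-W^\circ\ \ge\ \tfrac12G_1\,(p^2-1)+\tfrac12G_2\,(q^2-1). \tag{7}
$$

Inequality (7) is not restricted to homogeneous isotropic walls. Suppose that the energy density has the form $W=\hat w(r,p^2,q^2)$, with $\hat w$ convex in its last two arguments. Let $G_1(r)$ and $G_2(r)$, assumed bounded, be twice the derivatives of $\hat w$ with respect to these arguments at $p=q=1$. Then (4) and (7) continue to hold.

This covers bonded layers with different moduli and different opening angles. It also covers the fibre-reinforced model of Holzapfel et al. (2000). Indeed, a fibre in the $(\Theta,Z)$ plane at an angle $\varphi$ to the hoop direction has squared stretch $\lambda_2^2q^2\cos^2\varphi+\lambda_z^2\sin^2\varphi$, and its energy is convex in this quantity.

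## 3. Existence and uniqueness of the energy minimizer

We address the following questions.

1. Does the circular tube minimize $\mathcal E$ among all admissible deformations?
2. If so, is it the only minimizer, apart from rigid motions?

Sections 3.1 and 3.2 use only (4) and (7). An overbar denotes the mean over $\theta$ at fixed $r$.

### 3.1 An inequality for the inner layers

Let $D$ be a bounded simply connected plane domain with smooth boundary of length $L$. Let $d$ be the distance to the boundary, and $\rho$ the maximum of $d$ in $D$. For almost every $\tau\in(0,\rho)$, the inner parallel curve $\{d=\tau\}$ has length at most $L-2\pi\tau$ (Sz.-Nagy, 1959; Hartman, 1964).

Suppose that $L\le2\pi\ell$. Integrating this bound by the coarea formula, and recalling the isoperimetric inequality, we have

$$
|\{\mathbf x\in D:\ d<\tau\}|\le 2\pi\ell\tau-\pi\tau^2\quad(0\le\tau\le\ell),
\qquad |D|\le\pi\ell^2. \tag{8}
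$$

The first inequality remains true when $\rho<\tau\le\ell$, since its left-hand side is then constant and its right-hand side increases.

Both inequalities extend to the interior of any rectifiable Jordan curve. To see this, exhaust $D$ by the images of concentric discs under a Riemann map. Their boundaries are analytic and have length at most $L$ (Pommerenke, 1992, Section 6.3). A point of such a subdomain is no farther from its boundary than from $\partial D$. Hence (8) passes to the limit.

Now let $\mathbf y$ be admissible. By (a), (b) and the area formula for Sobolev maps (Hencl and Koskela, 2014, Appendix A),

$$
|\mathbf y(S)|\ge|S|\quad\text{for every open } S\subset\Omega. \tag{9}
$$

For almost every $s$, the map $\mathbf y$ is absolutely continuous on the circle $r=s$. The curve $\Gamma_s$ is then rectifiable, with length $2\pi\ell$, where $\ell=s\,\bar q(s)$. Fix such an $s$.

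The lumen and the set $\mathbf y(\Omega_s)$ are disjoint subsets of $D_s$. By (8) and (9),

$$
\pi\ell^2\ge V(\mathbf y)+\pi(s^2-a^2).
$$

In particular $\ell\ge s-a$. Also, because $\overline{q^2}\ge\bar q^{\,2}$,

$$
\pi s^2\big(\overline{q^2}(s)-1\big)\ \ge\ V(\mathbf y)-\pi a^2. \tag{10}
$$

Next we estimate in two ways the integral over the layer of the function $f(\mathbf x)=\operatorname{dist}(\mathbf y(\mathbf x),\Gamma_s)$. By (c), (8) and (9), the part of $\Omega_s$ where $f<\tau$ has area at most $2\pi\ell\tau-\pi\tau^2$, for $0\le\tau\le s-a$. Therefore

$$
\begin{aligned}
\int_{\Omega_s}f\,\mathrm d\mathbf x
&\ge\int_0^{s-a}\big[\pi(s^2-a^2)-2\pi\ell\tau+\pi\tau^2\big]\,\mathrm d\tau\\
&=\pi(s-a)^2\Big[\frac{4s+2a}{3}-s\,\bar q(s)\Big].
\end{aligned} \tag{11}
$$

On the other hand, the image of a radial segment joins $\mathbf y(r,\theta)$ to $\Gamma_s$. For almost every $\theta$ it follows that $f(r,\theta)\le\int_r^s p(r',\theta)\,\mathrm dr'$. Integrating over the layer and exchanging the order of integration, we find

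$$
\int_{\Omega_s}f\,\mathrm d\mathbf x\le\pi\int_a^s(r^2-a^2)\,\bar p(r)\,\mathrm dr. \tag{12}
$$

Since $\int_a^s(r^2-a^2)\,\mathrm dr=(s-a)^2(s+2a)/3$, inequalities (11) and (12) combine to give

$$
\int_a^s(r^2-a^2)\big(\bar p(r)-1\big)\,\mathrm dr+s(s-a)^2\big(\bar q(s)-1\big)\ \ge\ 0 \tag{13}
$$

for almost every $s\in(a,b)$.

This is the key inequality. It says that a layer can shorten its radial lines, in the weighted mean, only if the material circle that encloses it becomes longer. It is linear in $p$ and $q$, although it holds for deformations of any amplitude.

### 3.2 A criterion in terms of the stress

We now superpose the inequalities (13) with weights determined by the stress in the circular tube. Define

$$
\Pi_*=\max(\Pi-P,\,0),\qquad M=\frac{r+a}{r-a}\,\Pi_*. \tag{14}
$$

The function $\Pi_*$ is Lipschitz and vanishes on both faces, so $M$ is non-negative and bounded. Suppose that, almost everywhere in $(a,b)$,

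$$
(\Pi-\Pi_*)'\le0,\qquad r\,\Pi_*'\le M,\qquad M<G_1. \tag{15}
$$

Put $N=r\,\Pi_*/(r-a)^2$. Then $N(b)=0$, and

$$
(r^2-a^2)N=rM,\qquad -(r-a)^2N'=M-r\,\Pi_*'.
$$

Thus $-N'\ge0$, by the second condition in (15). Multiply (13) by $-2\pi N'(s)$, integrate over $a<s<b$, and exchange the order of integration in the first term. The exchange is legitimate because $-N'\ge0$ and $M$ is bounded. We obtain

$$
\int_\Omega\big[M\,(p-1)+(M-r\,\Pi_*')(q-1)\big]\,\mathrm d\mathbf x\ge0.
$$

Both weights are non-negative, while $p^2-1\ge2(p-1)$ and $q^2-1\ge2(q-1)$. Hence

$$
\int_\Omega\big[M\,(p^2-1)+(M-r\,\Pi_*')(q^2-1)\big]\,\mathrm d\mathbf x\ge0. \tag{16}
$$

The work of the pressure is controlled by (10). The function $\Pi-\Pi_*$ is non-increasing, and falls from $P$ at $r=a$ to $0$ at $r=b$. Multiplying (10) by $-(\Pi-\Pi_*)'(s)$ and integrating, we get

$$
-\frac12\int_\Omega r\,(\Pi-\Pi_*)'\,(q^2-1)\,\mathrm d\mathbf x\ \ge\ P\,\big(V(\mathbf y)-\pi a^2\big). \tag{17}
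$$

Finally, (4) gives $G_2=G_1-r\,\Pi'$, and so

$$
\begin{aligned}
G_1(p^2-1)+G_2(q^2-1)={}&(G_1-M)(p^2+q^2-2)\\
&+M(p^2-1)+(M-r\,\Pi_*')(q^2-1)\\
&-r\,(\Pi-\Pi_*)'\,(q^2-1).
\end{aligned}
$$

Insert this identity in (7) and integrate over $\Omega$. Applying (16) to the second line and (17) to the third, we arrive at

$$
\mathcal E(\mathbf y)-\mathcal E(\mathbf{id})\ \ge\ \frac12\int_\Omega(G_1-M)\big(|\nabla\mathbf y|^2-2\big)\,\mathrm d\mathbf x. \tag{18}
$$

The right-hand side is the energy that $\mathbf y$ would store in a *stress-free* neo-Hookean tube with shear modulus $G_1-M>0$. It is non-negative, which answers the first question.

If it vanishes, then $\nabla\mathbf y$ is a rotation almost everywhere. Regarded as a complex function, $\mathbf y$ is then holomorphic with a derivative of modulus one. That derivative is constant, so $\mathbf y$ is a rigid motion. This answers the second question, and we have proved the following.

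**Theorem 1.** *Let a circular tube, possibly layered and anisotropic, satisfy (4) and (7) with $P\ge0$. If (15) holds, then (18) holds for every admissible deformation. The circular tube is a global minimizer of the potential energy, and every minimizer differs from it by a rigid motion.*

For an unloaded tube, the conditions (15) read

$$
\sigma_{rr}\le0,\qquad
\sigma_{rr}-\sigma_{\theta\theta}\ \le\ -\frac{r+a}{r-a}\,\sigma_{rr}\ <\ G_1 .
$$

They can be checked directly on the residual stresses that the opening angle method provides.

### 3.3 Homogeneous isotropic tubes

We return to the materials of Section 2.3, and show that (15) follows from the single condition

$$
2\mu_a\big(1-\zeta_a^{-2}\big)\le\mu_0. \tag{19}
$$

If $\zeta_a\le1$, then $\zeta\le1$ throughout the wall by (2). Hence $\Pi'\le0$ and $\Pi_*=M=0$, so that (15) holds.

Suppose now that $\zeta_a>1$. Put $t=\ln(r/a)$ and let a dot denote $\mathrm d/\mathrm dt$. By (2), $\zeta$ decreases with $t$. So does $\dot\Pi=(\zeta-\zeta^{-1})\mu$, by Section 2.3.

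Thus $\Pi$ is concave in $t$. It starts from $P$ with positive slope and ends at $0\le P$. It therefore exceeds $P$ on an interval $(0,t_*)$ and decreases beyond $t_*$, which gives the first condition in (15). On $(0,t_*)$, concavity also gives

$$
r\,\Pi_*'=\dot\Pi_*\le\frac{\Pi_*}{t}\le\coth(t/2)\,\Pi_*=M.
$$

Beyond $t_*$ both sides vanish, so the second condition holds as well.

For the third condition, let

$$
\omega=\frac ar\in(0,1),\qquad T=\frac{1-\omega}{1+\omega},\qquad g=\mu_0T\zeta-(\Pi-P).
$$

Then $g=0$ at $t=0$, and we claim that $\dot g>0$ for $t>0$.

From (2) we have $\dot\zeta=-2(\zeta-1/k)$ and $(1-\omega^2)(\zeta-1/k)=\omega^2(\zeta_a-\zeta)$. Also $\dot T=2\omega/(1+\omega)^2$. Write $u=\zeta^2$ and $u_a=\zeta_a^2$. Using $2\zeta\zeta_a\le u+u_a$, we find

$$
(1+\omega)^2\,\zeta\,\frac{\mathrm d(T\zeta)}{\mathrm dt}
=2\omega(1+\omega)\zeta^2-2\omega^2\zeta\zeta_a
\ \ge\ (2\omega+\omega^2)u-\omega^2u_a. \tag{20}
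$$

Condition (19) says that

$$
1\le\frac{\mu_a}{\mu_0}\le\beta,\qquad\text{where}\quad\beta=\frac{u_a}{2(u_a-1)}.
$$

In particular $u_a\le2$. We have $\mu\ge\mu_0$ everywhere, and $\mu\le\mu_a$ where $u\ge1$. Hence $\zeta\dot\Pi=(u-1)\mu\le\mu_0\psi(u)$, where

$$
\psi(u)=\begin{cases}u-1,&u\le1,\\ \beta(u-1),&u\ge1.\end{cases}
$$

Together with (20), this gives

$$
\frac{(1+\omega)^2\zeta\,\dot g}{\mu_0}\ \ge\ h(u):=(2\omega+\omega^2)u-\omega^2u_a-(1+\omega)^2\psi(u).
$$

For fixed $\omega$, the function $h$ decreases with $u$, because $\beta\ge1$ and $2\omega+\omega^2<(1+\omega)^2$.

Since $k>1$, equation (2) gives $\zeta\le(1-\omega^2)+\omega^2\zeta_a$. By the convexity of the square, $u\le u^*:=1+\omega^2(u_a-1)$. Now $\psi(u^*)=\omega^2u_a/2$ and $u_a\le2$, so

$$
h(u)\ge h(u^*)=\omega(1-\omega)\Big[(2+\omega)(1+\omega)-\tfrac12u_a\,\omega(3+\omega)\Big]\ge2\omega(1-\omega)>0.
$$

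This proves the claim. Therefore $\Pi-P<\mu_0T\zeta$ for $a<r\le b$, and so

$$
M=\Pi_*/T<\mu_0\zeta\le G_1.
$$

All three conditions in (15) are satisfied, and Theorem 1 applies.

**Theorem 2.** *Let the material be homogeneous and isotropic, with $w$ as in Section 2.3. Let the thickness, the opening angle, the axial stretch and the pressure $P\ge0$ be arbitrary. If the circular solution satisfies (19), then it obeys (18), and it is the unique global minimizer of the potential energy among admissible deformations, up to rigid motions. For a Mooney–Rivlin solid, (19) reduces to*

$$
\lambda_1/\lambda_2\le\sqrt2\quad\text{at the inner face}. \tag{21}
$$

The left-hand side of (19) is non-positive for $\zeta_a\le1$ and increases with $\zeta_a$ for $\zeta_a\ge1$. Inflation lowers $\zeta_a$. Hence, if the unloaded tube satisfies (19), so does every circular state obtained from it by internal pressure.

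For the unloaded tube, (19) is equivalent to $|\sigma_{\theta\theta}(a)|\le\tfrac12\mu_0\zeta_a$, and $\zeta_a>1$. It is thus enough that *the residual hoop stress at the inner face does not exceed half the shear modulus $\mu_0$ in magnitude*.

### 3.4 Examples

For a Mooney–Rivlin solid the integral in (5) is elementary. With $\varepsilon=B^2/A^2-1$,

$$
P=\frac{\mu}{2k}\Big[k^2\ln(1+\varepsilon)-\ln(1+k\zeta_a\varepsilon)-\frac{(k\zeta_a-1)\,k\zeta_a\varepsilon}{1+k\zeta_a\varepsilon}\Big].
$$

This expression decreases with $\zeta_a$. The unloaded tube therefore satisfies (21) if and only if

$$
k^2\ln(1+\varepsilon)\ \le\ \ln\big(1+\sqrt2\,k\varepsilon\big)+\frac{(\sqrt2\,k-1)\sqrt2\,k\varepsilon}{1+\sqrt2\,k\varepsilon}, \tag{22}
$$

a condition on the geometry of the sector alone.

At $\zeta_a=\sqrt2$, the integral in (5) increases with $k$. It is negative at $k=1$ and positive for large $k$. So (22) holds on an interval $0<\alpha\le\alpha_*(B/A)$, which is non-empty for every thickness. For each fixed $k$ the integral is negative when $B/A$ is close to 1, so $\alpha_*\to2\pi$ in the thin-wall limit.

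For instance, when $\alpha=180^\circ$ and $B/A=1.3$, the two sides of (22) are 2.10 and 2.29. When $\alpha=60^\circ$ and $B/A=3$, they are 3.16 and 3.33. The second sector lies outside the range $B^2/A^2<2\pi/\alpha$ treated by Destrade et al. (2010).

Both arterial examples of that paper are covered. For the bovine aortas of Matsumoto and Sato (2002), modelled as Mooney–Rivlin tubes, it reports $k=1.629$ and $x_a=0.5157$. Then $\zeta_a=1/(kx_a)\approx1.19<\sqrt2$.

For the human carotid data of Delfino et al. (1997), modelled by the Fung energy with $c=8.35$, it reports $k=1.385$ and $x_a=0.6701$. Then $\zeta_a\approx1.078$. For $\lambda_z\ge1$ we have

$$
\frac{\mu_a}{\mu_0}=\exp\Big[\frac{c\,(\zeta_a+\zeta_a^{-1}-2)}{\lambda_z}\Big]<1.05,
\qquad\text{so}\qquad
\frac{2\mu_a(1-\zeta_a^{-2})}{\mu_0}<0.3 .
$$

Within these models, both arteries are unique global minimizers, in the unloaded state and in every pressurized circular state.

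## 4. Stability of the circular configuration

### 4.1 Finite and incremental perturbations

Suppose that (19) holds and that $\zeta_a<\sqrt2$. By Section 3.3, $G_1-M$ is continuous and positive on $(a,b]$. Its limit at $r=a$ is $\mu_a(2-\zeta_a^2)/\zeta_a$ if $\zeta_a>1$, and $\mu_a\zeta_a$ otherwise. It therefore has a positive lower bound $\delta$.

A matrix with determinant one and principal stretches $\lambda,\lambda^{-1}$ has squared distance $(\lambda-1)^2+(\lambda^{-1}-1)^2$ from the rotations. This is at most $\lambda^2+\lambda^{-2}-2$.

The rigidity theorem of Friesecke et al. (2002) provides a constant $C_\Omega$ with the following property. For each $\mathbf y\in H^1(\Omega;\mathbb R^2)$ there is a rotation $\mathbf Q$ such that

$$
\int_\Omega|\nabla\mathbf y-\mathbf Q|^2\,\mathrm d\mathbf x\le C_\Omega\int_\Omega\operatorname{dist}^2(\nabla\mathbf y,SO(2))\,\mathrm d\mathbf x .
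$$

Combining these facts with (18), we obtain

$$
\mathcal E(\mathbf y)-\mathcal E(\mathbf{id})\ \ge\ \frac{\delta}{2C_\Omega}\,\min_{\mathbf Q\in SO(2)}\int_\Omega|\nabla\mathbf y-\mathbf Q|^2\,\mathrm d\mathbf x \tag{23}
$$

for every admissible $\mathbf y$. The excess energy thus controls the distance from the circular tube, however large the perturbation.

Incremental stability is a special case of (18). Assume (19), let $w$ be twice continuously differentiable, and let $\mathbf u$ be a smooth divergence-free field on $\overline\Omega$ with linearized strain $\mathbf e$. Such a field is the sum of a multiple of $\mathbf e_r/r$ and a field with a stream function. It therefore has a divergence-free extension to a neighbourhood of $\overline\Omega$.

The flow $\mathbf y_\eta$ of this extension is admissible for small $|\eta|$, and

$$
|\nabla\mathbf y_\eta|^2-2=2\eta^2|\mathbf e|^2+O(\eta^3).
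$$

By (18),

$$
\frac{\mathrm d^2}{\mathrm d\eta^2}\mathcal E(\mathbf y_\eta)\Big|_{\eta=0}\ \ge\ 2\int_\Omega(G_1-M)\,|\mathbf e|^2\,\mathrm d\mathbf x .
$$

This second variation vanishes on any solution of the homogeneous incremental boundary-value problem, so such a solution has $\mathbf e=\mathbf 0$. Hence *under (19) there is no prismatic wrinkling mode, whatever its circumferential number*.

### 4.2 Example: creasing of a half-space

Theorem 2 also bounds the compression at which a flat surface can crease. Let a homogeneously compressed body occupy the half-plane $H=\{x_1>0\}$. Let $\zeta_0\in(1,\sqrt2\,]$ be the ratio of its normal stretch to its tangential stretch, and let $H_1$ be the part of $H$ where $|\mathbf x|<1$.

A *localized perturbation* is a continuous one-to-one map $\mathbf v:H\to\mathbb R^2$ such that

- $\mathbf v(\mathbf x)=\mathbf x$ outside $H_1$;
- $\mathbf v$ is bounded and of class $H^1$ on $H_1$;
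- $\det\nabla\mathbf v=1$ almost everywhere.

The radius of the half-disc is immaterial, by scaling. In view of (7), the change of energy is at least a positive multiple of

$$
J(\mathbf v)=\int_{H_1}\Big[\zeta_0\big(|\partial_1\mathbf v|^2-1\big)+\zeta_0^{-1}\big(|\partial_2\mathbf v|^2-1\big)\Big]\,\mathrm d\mathbf x .
$$

To show that $J(\mathbf v)\ge0$, take an unloaded neo-Hookean tube with $\zeta_a=\zeta_0$. One exists for any $k>1$, because the integral in (5) is negative for $B$ close to $A$ and tends to $+\infty$ as $B\to\infty$.

For small $\eta>0$, define a map $\Psi$ by

$$
r^2=a^2+2a\eta x_1,\qquad \theta=\eta x_2/a .
$$

In the polar basis, $\nabla\Psi=\eta\operatorname{diag}(a/r,\,r/a)$, which has the constant determinant $\eta^2$. Set $\mathbf y=\Psi\circ\mathbf v\circ\Psi^{-1}$ on $\Psi(H_1)$, and $\mathbf y=\mathbf{id}$ on the rest of $\Omega$.

The set $\mathbf v(H_1)$ is bounded and does not meet $H\setminus H_1$, so $\mathbf y$ is one-to-one for small $\eta$. It preserves area, and it is not everted because it is the identity near the outer face. Thus $\mathbf y$ is admissible.

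On $\Psi(H_1)$ we have, uniformly,

$$
p=(1+O(\eta))\,|\partial_1\mathbf v|,\qquad q=(1+O(\eta))\,|\partial_2\mathbf v|,\qquad \zeta=\zeta_0+O(\eta).
$$

For the neo-Hookean solid (7) is an equality. Theorem 2 therefore gives

$$
0\le\mathcal E(\mathbf y)-\mathcal E(\mathbf{id})=\tfrac12\mu\,\eta^2\big[J(\mathbf v)+O(\eta)\big].
$$

Letting $\eta\to0$ yields $J(\mathbf v)\ge0$. In plane strain with tangential stretch $\lambda$ we have $\zeta_0=\lambda^{-2}$, and the conclusion is as follows.

**Corollary.** *Let a half-space of any material of Section 2.3 be compressed in plane strain to a stretch $\lambda$ with $2^{-1/4}\le\lambda<1$. Then no localized plane perturbation, creased or smooth, lowers its energy.*

In the terminology of Ball and Marsden (1984), quasiconvexity at the boundary holds for these perturbations down to $\lambda=2^{-1/4}\approx0.841$. The trial fields of Lonati and Riccobelli (2026) and Chen and Yang (2026) approach the creasing threshold from the other side, near $\lambda=0.64$.

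## 5. Conclusion

The circular tube given by the opening angle method is the unique global energy minimizer among plane, non-everted deformations whenever the stress satisfies (15). For homogeneous isotropic walls it is enough to check (19) at the inner face, and for Mooney–Rivlin walls the geometrical condition (22) suffices. In this range, circular symmetry is a consequence of energy minimization and need not be assumed. The criterion (15) also applies to layered and fibre-reinforced walls, which Destrade et al. (2010) left for future study.

The conditions are sufficient, and we do not claim that the constant $\sqrt2$ is optimal. Some restriction on $\zeta_a$ is needed: the computations cited above correspond to creasing near $\zeta_a=2.4$, and Sigaeva et al. (2018) find wrinkles near $\zeta_a=3.2$. The range between $\sqrt2$ and the creasing value remains open. We have not excluded non-circular equilibria of higher energy, and we have not treated deformations that vary along the axis of the tube.
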